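\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
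\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\cqfd}{\hfill $\Box$ \bigskip}

\begin{document}

\title{\bf Quantum Grothendieck rings and reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hernandez and Leclerc proved that the quantum Grothendieck ring $\K_t$ of a
simply laced quantum loop algebra specializes to the derived Hall algebra of a
Dynkin quiver $Q$. They also proved that the subring $\K_{t,Q}$ attached to $Q$
is the positive part of a quantum group, with the classes of simple modules as
dual canonical basis. We give a short proof of both theorems, and of the
presentation of $\K_t$ by generators and relations. We check three commutation
rules between fundamental classes, for which only two kinds of coefficients of
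$(q,t)$-characters are needed. An induction on reflection functors then shows
that these rules determine the algebra together with its PBW basis. No
$T$-systems, quantum minors, cluster algebras or geometric positivity theorems
are used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

{\bf 1.1}\quad
Throughout, $\g$ is a complex simple Lie algebra with simply laced Dynkin
diagram, $\n$ is a maximal nilpotent subalgebra, and $Q$ is any orientation of
the diagram. We fix a finite field $\FF$ and put $u=\sqrt{|\FF|}$. Three algebras
are attached to these data. The first is the positive part $U_v(\n)$ of the
quantum group, with the basis $\mathbf{B}^*$ dual to Lusztig's canonical basis
\cite{Lu1}. The second is To\"en's derived Hall algebra \cite{T} of
$\cD=D^b(\md\FF Q)$, twisted by the Euler form. We denote it by $DH(Q)$. It has a
basis $(z_V)$ indexed by the isoclasses of objects of $\cD$.

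The third is the $t$-deformed Grothendieck ring $\K_t$ of the category $\cC_\Z$
of finite-dimensional modules over the quantum loop algebra $U_q(L\g)$, see
\cite{N1,VV,H,HL}. The fundamental modules of $\cC_\Z$ are labelled by variables
$Y_X$, one for each indecomposable object $X$ of $\cD$. Hence the simple modules
and the standard modules are labelled by monomials $Y_V$, one for each object
$V$. We write $L_t(Y_V)$ and $M_t(Y_V)$ for their classes in $\K_t$. The simple
modules with $V\in\md\FF Q$ are those of the subcategory $\cC_Q$ of \cite{HL},
and their classes span a subspace $\K_{t,Q}$.

\bigskip\noindent
{\bf 1.2}\quad
Our purpose is to give a simpler proof of the following results of Hernandez and
Leclerc \cite[Theorems 1.1, 1.2 and 7.3]{HL}.

\begin{Thm}\label{thHall}
Let $\K_u$ be the specialization of $\K_t$ at $t^{1/2}=u^{1/2}$.
\begin{itemize}
\item[(a)] There is a $\C$-algebra isomorphism $\iota\colon\K_u\to DH(Q)$.
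\item[(b)] It sends each fundamental class $L_t(Y_X)$ to
$u^{1/2}(u-u^{-1})\,z_X$, and each standard class $M_t(Y_V)$ to a nonzero
multiple of $z_V$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thCan}
\begin{itemize}
\item[(a)] $\K_{t,Q}$ is a subalgebra of $\K_t$, and there is a $\C$-algebra
isomorphism $\Phi\colon\K_{t,Q}\to\C(v^{1/2})\otimes_{\C(v)}U_v(\n)$ sending
$t^{1/2}$ to $v^{1/2}$.
\item[(b)] Up to explicit powers of $v^{1/2}$, it maps the basis of standard
classes onto the dual PBW basis attached to $Q$, and the basis of simple classes
onto $\mathbf{B}^*$.
\end{itemize}
\end{Thm}

Let $\alpha_i$ and $S_i$ $(i\in I)$ be the simple roots of $\g$ and the simple
representations of $Q$.

\begin{Thm}\label{thPres}
The elements $y_{i,m}=L_t(Y_{S_i[m]})$ $(i\in I,\ m\in\Z)$ generate the
$\C(t^{1/2})$-algebra $\K_t$, with defining relations
\[
\begin{array}{lll}
{\rm(R1)}& y_{i,m}y_{j,m}=y_{j,m}y_{i,m} & \mbox{if }(\alpha_i,\alpha_j)=0,\\[1mm]
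& y_{i,m}^2y_{j,m}-(t+t^{-1})y_{i,m}y_{j,m}y_{i,m}+y_{j,m}y_{i,m}^2=0
& \mbox{if }(\alpha_i,\alpha_j)=-1,\\[1mm]
{\rm(R2)}& y_{i,m}y_{j,m+1}=t^{-(\alpha_i,\alpha_j)}y_{j,m+1}y_{i,m}
+\delta_{ij}(1-t^{-2}),\\[1mm]
{\rm(R3)}& y_{i,m}y_{j,n}=t^{(-1)^{n-m}(\alpha_i,\alpha_j)}y_{j,n}y_{i,m}
& \mbox{if } n>m+1.
\end{array}
\]
\end{Thm}

\noindent
{\bf 1.3}\quad
In \cite{HL}, Theorem~\ref{thCan} comes first. Both algebras are embedded in
quantum tori, and a quantum $T$-system for Kirillov-Reshetikhin modules is matched
with the determinantal identities behind the quantum cluster structure of
$U_v(\n)$ \cite{GLS}. The positivity theorems of \cite{N1,VV} are used along the
way. The extensions to other types by Fujita, Hernandez, Oh and Oya \cite{FHOO}
and by Jang, Lee and Oh \cite{JLO} follow the same plan. There are also
approaches through quiver varieties and quiver Hecke algebras, see
\cite[\S9]{HL} and \cite{Q,F1}.

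\bigskip\noindent
{\bf 1.4}\quad
We use instead all the hearts of $\cD$ at once. Every indecomposable object is
simple in some heart, so it should be enough to understand simple objects and
extensions of two of them. Accordingly, we call a family $(b_X)$ of elements of an
algebra \emph{admissible} if its ordered monomials form a basis, and if the
$t$-commutator of $b_X$ and $b_Z$ has a prescribed value in three cases: when
$X\oplus Z$ is rigid, when $Z=X[1]$, and when $X$ and $Z$ are adjacent simple
objects of a heart. A short induction shows that the $b_X$ are then Lusztig's
root vectors, and that the algebra is presented by (R1), (R2), (R3)
(Proposition~\ref{recog}).

It remains to exhibit admissible families in $\K_t$ and in $DH(Q)$. In $\K_t$,
each of the three commutators contains at most one dominant monomial, and we only
have to find its coefficient. In $DH(Q)$, each of them involves at most one
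nonsplit extension.

The results that we quote are the standard description of $\cD$
(Section~\ref{sAR}), the PBW theorem (\S\ref{sLusztig}), the facts which underlie
the definition of $(q,t)$-characters (\S\ref{sBack}), and the usual
characterization of $\mathbf{B}^*$ (\S\ref{sDual}). No result of \cite{HL} is
used.

\bigskip\noindent
{\bf 1.5}\quad
Several ideas are borrowed. The relation between reflection functors and root
vectors goes back to Lusztig \cite{Lu1} and Ringel \cite{R}. The closest work on
$\K_t$ is that of Kashiwara, Kim, Oh and Park \cite{KKOP} and of Jang, Lee and Oh
\cite{JLO}. Starting from the theorems above, they show that reflecting $Q$ acts on
the generators by Lusztig's formulas. We run this implication backwards.
Lemma~\ref{lemN} is \cite[Proposition 3.2]{HL}, which we reprove, and the spanning
argument in Proposition~\ref{recog}~(b) also comes from \cite{HL}.
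Lemma~\ref{lemOrder} is an elementary part of the comparison between the order on
monomials and the degeneration order, studied by Keller and Scherotzke \cite{KS}
and by Contu and Yang \cite{CY}. Fujita \cite{F2} showed geometrically that
extensions in $\cD$ control the commutation of fundamental modules.
Lemmas~\ref{lemFirst} and~\ref{lemLast} are $t$-analogues of results of Frenkel
and Mukhin \cite[\S6]{FM}, and the extremal monomials in the proof of the second
are those of Chari's braid group action \cite{C}.

\bigskip\noindent
{\bf 1.6}\quad
Section~\ref{sAR} collects the facts on $\cD$. Admissible families are studied in
Section~\ref{sQG}. In Section~\ref{sK} we show that the fundamental classes are
admissible, which gives Theorem~\ref{thPres}. Theorems~\ref{thCan}
and~\ref{thHall} follow in Sections~\ref{sCan} and~\ref{sHall}.

\section{Auslander-Reiten quivers and hearts}\label{sAR}

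The material of this section is classical, see \cite{Ha} and \cite[\S4]{Lu1}.

\subsection{The derived category}

We write $i\sim j$ for adjacent vertices, $\varpi_i$ for the fundamental weights,
$s_i$ for the simple reflections, $w_0$ for the longest element of the Weyl group,
and $r$ for its length. Choose integers $\xi_i$ with $\xi_i=\xi_j+1$ for each
arrow $i\to j$ of $Q$, and let $\hI$ be the set of pairs $(i,p)\in I\times\Z$ with
$p-\xi_i$ even.

Objects of $\cD$ are considered up to isomorphism, and the letters $X,Z,U$ always
denote indecomposable ones. These have endomorphism ring $\FF$. They are labelled
$X(i,p)$, $(i,p)\in\hI$, in such a way that $X(i,\xi_i)$ is the injective envelope
of $S_i$, and the Auslander-Reiten triangle ending at $U=X(i,p)$ is
\begin{equation}\label{AR}
\tau U\to R_U\to U\to\tau U[1],\qquad
\tau U=X(i,p-2),\qquad R_U=\bigoplus_{j\sim i}X(j,p-1).
\end{equation}
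We call $p$ the \emph{height} of $U$. The Grothendieck group of $\cD$ is the root
lattice. By Gabriel's theorem, indecomposables with opposite classes differ by an
odd shift. The Euler form is $\langle V,W\rangle=\sum_k(-1)^k\dim\Hom(V,W[k])$, and
$(V,W)=\langle V,W\rangle+\langle W,V\rangle$ is the scalar product of the classes
of $V$ and $W$.

Write $X(i,p)\preceq X(j,s)$ if $s-p$ is at least the distance from $i$ to $j$ in
the Dynkin diagram. This is the partial order generated by the arrows of the
Auslander-Reiten quiver and by $\tau U\prec U$. If $\Hom(X,Z)\ne0$ then
$X\preceq Z$. By Serre duality, $\Hom(Z,X[1])$ is dual to $\Hom(X,\tau Z)$. Hence
$\langle X,\tau Z\rangle=-\langle Z,X\rangle$ and $X\preceq\tau X[1]\prec X[1]$.
It follows that
\begin{equation}\label{van}
\Hom(X,Z[k])\ne0\quad\Longrightarrow\quad
\left\{\begin{array}{ll}
X\prec Z&\mbox{if }k<0,\\
X\preceq Z&\mbox{if }k=0,\\
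Z\preceq\tau X&\mbox{if }k>0.
\end{array}\right.
\end{equation}
In particular $\Hom(X,X[k])=0$ for $k\neq0$. If $X$ and $Z$ are incomparable, all
these spaces vanish and $(X,Z)=0$. An object $V$ is \emph{rigid} if
$\Hom(V,V[1])=0$.

\subsection{Hearts and reflections}\label{sHearts}

By a \emph{heart} we mean the image $\cH$ of $\md\FF Q'$ under a given triangle
equivalence $D^b(\md\FF Q')\to\cD$, where $Q'$ is an orientation of the diagram.
The shifts $\cH[m]$ are again hearts. Each object of $\cD$ is the direct sum of
its shifted cohomology objects with respect to $\cH$, and
\begin{equation}\label{shift}
X\in\cH[m],\quad Z\in\cH[n],\quad m<n\qquad\Longrightarrow\qquad Z\not\preceq X.
\end{equation}
When a heart is understood, $S_i$ $(i\in I)$ are its simple objects. For an arrow
$i\to j$ of $Q'$, we define $S_{ij}$ by the nonsplit sequence
$0\to S_j\to S_{ij}\to S_i\to0$. From the quiver $A_2$ we get
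\begin{equation}\label{A2}
S_j\prec S_{ij}\prec S_i,\qquad (S_j,S_{ij})=(S_{ij},S_i)=1,\qquad
\Ext^1(S_{ij},S_j)=\Ext^1(S_i,S_{ij})=0.
\end{equation}

If $i$ is a source of $Q'$, the reflection functor yields a heart $s_i\cH$, whose
quiver is $Q'$ with the arrows at $i$ reversed. Its simple objects are
\[
S'_i=S_i[-1],\qquad S'_j=S_{ij}\quad(j\sim i),\qquad S'_j=S_j\quad\mbox{otherwise}.
\]
For $j\sim i$, the triangle $S_i[-1]\to S_j\to S_{ij}\to S_i$ shows that
$S'_{ji}=S_j$.

A reduced word $(i_1,\ldots,i_l)$ is \emph{adapted} to $\cH$ if each $i_k$ is a
source for $s_{i_{k-1}}\cdots s_{i_1}\cH$. We then denote by $X_k$ the simple
object of $s_{i_{k-1}}\cdots s_{i_1}\cH$ with label $i_k$. There is an adapted
reduced word for $w_0$. For such a word, $X_1,\ldots,X_r$ is a list of the
indecomposables of $\cH$, the dimension vector of $X_k$ is
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, and
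\begin{equation}\label{list}
X_k\not\preceq X_l\qquad(k<l).
\end{equation}

\section{Quantum groups and admissible families}\label{sQG}

In this section the ground field is either $\C(t^{1/2})$, or $\C$ with
$t^{1/2}=u^{1/2}$. In both cases $t$ is not a root of unity. We put
\[
\theta:=t^{1/2}-t^{-3/2}=t^{1/2}(1-t^{-2})\neq0.
\]

\subsection{Root vectors}\label{sLusztig}

Let $\UU=\UU^+\otimes\UU^0\otimes\UU^-$ be the quantum group of $\g$ with parameter
$t$ and generators $e_i,k_i^{\pm1},f_i$. The algebra $\UU^+$ is presented by the
$e_i$ and the quantum Serre relations, which have the form (R1). Lusztig's
automorphism $T_i=T'_{i,-1}$ of $\UU$ \cite[\S37.1]{Lu2} sends $e_i$ to
$-k_i^{-1}f_i$, fixes $e_j$ if $(\alpha_i,\alpha_j)=0$, and satisfies
\begin{equation}\label{Ti}
T_i(e_j)=e_je_i-t^{-1}e_ie_j,\qquad T_i(e_ie_j-t^{-1}e_je_i)=e_j\qquad(j\sim i).
\end{equation}
For any reduced word, the \emph{root vectors}
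$E_k:=T_{i_1}\cdots T_{i_{k-1}}(e_{i_k})$ lie in $\UU^+$. For a reduced word of
$w_0$, the monomials $E_1^{a_1}\cdots E_r^{a_r}$ form a basis of $\UU^+$
\cite[Chapter 8]{J}. The next lemma is also known \cite[\S38.1]{Lu2}.

\begin{Lem}\label{lemUi}
If $x$ and $T_i(x)$ both lie in $\UU^+$, then $x$ belongs to the subalgebra $\UU_i$
generated by the $e_j$ $(j\ne i)$ and the $e'_j:=e_ie_j-t^{-1}e_je_i$ $(j\sim i)$.
\end{Lem}

\proof
The Serre relations give $e_ie'_j=te'_je_i$, so $e_i\UU_i\subset\UU_ie_i+\UU_i$. We
can thus write $x=\sum_nx_ne_i^n$ with $x_n\in\UU_i$. Then
$T_i(x)=\sum_nT_i(x_n)(-k_i^{-1}f_i)^n$, and $T_i(x_n)\in\UU^+$ by (\ref{Ti}). The
triangular decomposition forces $x_n=0$ for $n>0$.
\cqfd

\subsection{Admissible families}

Let $(b_X)$ be a family of elements of an algebra $\cB$, indexed by the
indecomposables of $\cD$. Put
\[
[b_X,b_Z]:=b_Xb_Z-t^{(X,Z)}b_Zb_X,
\]
and consider the following conditions.
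\begin{itemize}
\item[(A1)] $[b_X,b_Z]=0$ whenever $Z\not\preceq X$ and $\Hom(Z,X[1])=0$.
\item[(A2)] $[b_X,b_{X[1]}]=1-t^{-2}$ for every $X$.
\item[(A3)] $[b_{S_j},b_{S_i}]=\theta\,b_{S_{ij}}$ for every heart and every arrow
$i\to j$ of its quiver.
\end{itemize}
For an object $V$, choose a decomposition $V=Z_1\oplus\cdots\oplus Z_s$ into
indecomposables such that $Z_a\not\prec Z_b$ for $a<b$, for instance by decreasing
height. Set $b_V:=b_{Z_1}\cdots b_{Z_s}$. Under (A1), $b_X$ and $b_Z$ commute when
$X$ and $Z$ are incomparable, so $b_V$ does not depend on the choice. The family is
\emph{admissible} if it satisfies (A1), (A2), (A3) and
\begin{itemize}
\item[(A4)] the elements $b_V$ form a basis of $\cB$.
\end{itemize}

\begin{Lem}\label{lemRel}
For an admissible family and any heart, the elements $y_{i,m}=b_{S_i[m]}$ satisfy
{\rm(R1), (R2), (R3)}.
\end{Lem}

\proof
If $m<n$, then $\Hom(S_j[n],S_i[m+1])=0$ unless $n=m+1$ and $i=j$. So (R2) and (R3)
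follow from (\ref{shift}), (A1) and (A2). For (R1) we may take $m=0$. The first
relation is a case of (A1). For an arrow $i\to j$, (\ref{A2}) and (A1) give
\[
b_{S_j}b_{S_{ij}}=t\,b_{S_{ij}}b_{S_j},\qquad b_{S_{ij}}b_{S_i}=t\,b_{S_i}b_{S_{ij}}.
\]
Substituting $\theta b_{S_{ij}}=b_{S_j}b_{S_i}-t^{-1}b_{S_i}b_{S_j}$, we get the two
Serre relations between $b_{S_i}$ and $b_{S_j}$.
\cqfd

Hence each heart $\cH$ gives a homomorphism
\[
\psi_\cH\colon\UU^+\to\cB,\qquad e_i\mapsto\theta^{-1}b_{S_i}.
\]
Let $\cA$ be the algebra defined by generators $y_{i,m}$ and relations (R1), (R2),
(R3).

\begin{Prop}\label{recog}
Let $(b_X)$ be an admissible family in $\cB$, and let $\cH$ be a heart.
\begin{itemize}
\item[(a)] For every reduced word adapted to $\cH$, we have
$\psi_\cH(E_k)=\theta^{-1}b_{X_k}$.
\item[(b)] The homomorphism $\pi\colon\cA\to\cB$, $y_{i,m}\mapsto b_{S_i[m]}$, is an
isomorphism.
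\item[(c)] If $(b'_X)$ is an admissible family in another algebra $\cB'$, there is
an isomorphism $\cB\to\cB'$ sending $b_X$ to $b'_X$ for all $X$.
\end{itemize}
\end{Prop}

\proof
(a) We argue by induction on $k$, for all hearts at once. The case $k=1$ is the
definition of $\psi_\cH$. Let $k>1$, $i=i_1$ and $\cH'=s_i\cH$. For $j\sim i$, apply
(A3) to the arrow $i\to j$ of $\cH$ and to the arrow $j\to i$ of $\cH'$. With
(\ref{Ti}), this gives
\[
\psi_\cH(T_ie_j)=\theta^{-1}b_{S_{ij}}=\psi_{\cH'}(e_j),\qquad
\psi_\cH(T_ie'_j)=\theta^{-1}b_{S_j}=\theta^{-1}b_{S'_{ji}}=\psi_{\cH'}(e'_j).
\]
Also $\psi_\cH(T_ie_j)=\psi_{\cH'}(e_j)$ if $(\alpha_i,\alpha_j)=0$. So
$\psi_\cH T_i=\psi_{\cH'}$ on $\UU_i$. By Lemma~\ref{lemUi}, the element
$x=T_{i_2}\cdots T_{i_{k-1}}(e_{i_k})$ lies in $\UU_i$. Therefore
$\psi_\cH(E_k)=\psi_{\cH'}(x)$. This equals $\theta^{-1}b_{X_k}$ by the induction
hypothesis for $\cH'$ and the word $(i_2,\ldots,i_k)$.

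(b) Fix a reduced word for $w_0$ adapted to $\cH$. Let $E_{k,m}\in\cA$ be the image
of $\theta E_k$ under the homomorphism $\UU^+\to\cA$,
$e_i\mapsto\theta^{-1}y_{i,m}$. By (a), applied to $\cH[m]$,
\begin{equation}\label{piE}
\pi(E_{k,m})=b_{X_k[m]}.
\end{equation}
Up to a scalar and to shorter words, (R2) and (R3) allow us to sort any word in the
$y_{i,m}$ by decreasing $m$. By the PBW theorem, $\cA$ is therefore spanned by the
monomials in the $E_{k,m}$ which are sorted by decreasing $m$ and, for equal $m$, by
increasing $k$. By (\ref{shift}), (\ref{list}) and (\ref{piE}), $\pi$ sends these
monomials bijectively to the elements $b_V$, which form a basis. Hence $\pi$ is
bijective.

(c) Every indecomposable is some $X_k[m]$, and $E_{k,m}$ does not depend on the
family. By (\ref{piE}), the isomorphism $\pi'\pi^{-1}$ has the required property.
\cqfd

\section{Quantum Grothendieck rings}\label{sK}

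\subsection{The quantum torus}

We use commutative Laurent monomials in variables $Y_{i,p}$, $(i,p)\in\hI$. Put
$Y_{X(i,p)}=Y_{i,p}$ and $Y_{V\oplus W}=Y_VY_W$. The $Y_V$ are exactly the
\emph{dominant} monomials, those without negative exponents. A monomial is
\emph{$j$-dominant} if no variable $Y_{j,p}$ has a negative exponent. With the
notation of (\ref{AR}), set
\[
A_U:=Y_{\tau U}\,Y_U\,Y_{R_U}^{-1}.
\]
For $U=X(i,p+1)$ this is the monomial $A_{i,p}$ of Frenkel and Reshetikhin. We write
$m'\le m$ if $m/m'$ is a product of monomials $A_U$.

Let $\sum_{n\ge0}\tC_{ij}(n)z^n$ be the entries of the inverse of the quantum Cartan
matrix. Equivalently,
\begin{equation}\label{rec}
\tC_{ij}(0)=0,\qquad\tC_{ij}(1)=\delta_{ij},\qquad
\tC_{ij}(n+1)+\tC_{ij}(n-1)=\sum_{k\sim j}\tC_{ik}(n)\quad(n\ge1).
\end{equation}
Let $\cN$ be the skew-symmetric bilinear form on the group of monomials such that
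$\cN(Y_{i,p},Y_{j,p})=0$ and
\[
\cN(Y_{i,p},Y_{j,s})=\tC_{ij}(s-p+1)-\tC_{ij}(s-p-1)\qquad(p<s).
\]
The quantum torus $\Y_t$ is the $\C(t^{1/2})$-vector space with basis the monomials,
and with product $m*m'=t^{\cN(m,m')/2}mm'$. The \emph{bar involution} is the
anti-automorphism which fixes the monomials and inverts $t^{1/2}$. These are the
conventions of \cite{HL}.

\begin{Lem}\label{lemN}
If $Z\not\preceq X$, then $\cN(Y_X,Y_Z)=(X,Z)$.
\end{Lem}

\proof
Let $X=X(i,p)$ and $Z=X(j,s)$. We have $\langle X,Z\rangle=\tC_{ij}(s-p+1)$ for all
$s\ge p-1$. Indeed, this holds for $s=p-1$ and $s=p$ by (\ref{van}), and both sides
satisfy the same recursion by (\ref{AR}) and (\ref{rec}). So for $p<s$,
\[
\cN(Y_X,Y_Z)=\langle X,Z\rangle-\langle X,\tau Z\rangle=(X,Z).
\]
If $p\ge s$, then $X$ and $Z$ are incomparable, so $(X,Z)=0$. In this case
$\cN(Y_X,Y_Z)$ is $0$ or $-(Z,X)$, so it vanishes too.
\cqfd

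\subsection{Background}\label{sBack}

For $j\in I$, let $\K_{j,t}\subset\Y_t$ be the subalgebra generated by the
$Y_{k,s}^{\pm1}$ with $k\ne j$ and by the binomials
$Y_{j,p}+Y_{j,p}A_{j,p+1}^{-1}$. By definition, $\K_t=\bigcap_j\K_{j,t}$. We quote
three facts. The first two are in \cite[\S4, \S5]{H}, see in particular
\cite[Theorem 5.11]{H} and the review in \cite[\S3]{FHOO}. For the third, see
\cite{FM} and \cite[\S6]{H}.

\begin{itemize}
\item[(F1)] Let $m=m_0\prod_pY_{j,p}^{n_p}$ be $j$-dominant, where $m_0$ involves no
$Y_{j,p}$. Let $G_j(m)$ be the $*$-product of $m_0$ and of the powers
$(Y_{j,p}+Y_{j,p}A_{j,p+1}^{-1})^{*n_p}$ ordered by $p$, rescaled so that $m$ has
coefficient~$1$. The $G_j(m)$ form a basis of $\K_{j,t}$.
\item[(F2)] $\K_t$ has a basis $(F(m))$ indexed by the dominant monomials. The
monomial $m$ occurs in $F(m)$ with coefficient $1$, and all the other monomials of
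$F(m)$ are non-dominant and $<m$. The coefficients of $F(m)$ are bar-invariant
elements of $\Z[t^{\pm1/2}]$.
\item[(F3)] At $t^{1/2}=1$, the element $F_X:=F(Y_X)$ becomes the $q$-character of a
fundamental module. In particular its coefficients become nonnegative.
\end{itemize}

Since all monomials of $G_j(m)$ are $\le m$, (F1) implies that the maximal monomials
of an element of $\K_{j,t}$ are $j$-dominant. By (F2), the coordinates of an element
of $\K_t$ in the basis $(F(m))$ are the coefficients of its dominant monomials.

Let $m$ be dominant, and write $m=\prod_pm_p$, where $m_p$ collects the variables of
height $p$. The \emph{standard class} $M_t(m)$ is the $*$-product of the $F(m_p)$ by
decreasing $p$, rescaled so that $m$ has coefficient $1$. The \emph{simple class}
$L_t(m)$ is the unique bar-invariant element such that
\begin{equation}\label{defL}
L_t(m)\in M_t(m)+\sum_{m'<m}t^{-1}\Z[t^{-1}]\,M_t(m'),
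\end{equation}
see \cite{N1,H}. The name is justified by Nakajima's theorem that $L_t(m)$
specializes to the $q$-character of a simple module. Our proofs use only the
definition.

\subsection{Dominant monomials}

\begin{Lem}\label{lemOrder}
Suppose that $Y_V=Y_W\prod_UA_U^{n_U}$, where the $n_U\in\N$ are not all zero.
\begin{itemize}
\item[(a)] $V$ and $W$ have the same class. For every heart and every $k$, the
dimension vector of the cohomology object $H^k(W)$ is at most that of $H^k(V)$,
coordinatewise.
\item[(b)] If $U$ has maximal height subject to $n_U>0$, then $U$ is a direct
summand of $V$.
\item[(c)] $V$ is not rigid.
\end{itemize}
\end{Lem}

\proof
The hypothesis means that
\[
V\oplus\bigoplus_UR_U^{\oplus n_U}\ \simeq\ W\oplus\bigoplus_U(\tau U\oplus U)^{\oplus n_U}.
\]
This gives the equality of classes. It also gives (b), because the summands of $R_U$
are lower than $U$. For any object $P$ we get
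\[
\dim\Hom(P,V)-\dim\Hom(P,W)=\sum_Un_U\bigl(\dim\Hom(P,\tau U\oplus U)-\dim\Hom(P,R_U)\bigr).
\]
Every term on the right is nonnegative, since
$\Hom(P,\tau U)\to\Hom(P,R_U)\to\Hom(P,U)$ is exact. Taking for $P$ the shifts of
the indecomposable projectives of the heart, we obtain (a). Now let $U$ be as in (b),
and take $P=U[-1]$. The nonzero connecting morphism $U[-1]\to\tau U$ is killed by
$\tau U\to R_U$, so the term indexed by $U$ is positive. Hence $\Hom(U,V[1])\ne0$,
which proves (c).
\cqfd

As in Section~\ref{sQG}, we write $F_V$ for the $*$-product of the $F_X$ over the
summands $X$ of $V$, by decreasing height.

\begin{Cor}\label{corBases}
\begin{itemize}
\item[(a)] The family $(F_X)$ satisfies {\rm(A1)}.
\item[(b)] We have $L_t(Y_X)=F_X$, and $M_t(Y_V)$ is $F_V$ times a power of
$t^{1/2}$.
\item[(c)] The families $(F(m))$, $(M_t(m))$ and $(L_t(m))$ are bases of one and the
same $\C[t^{\pm1/2}]$-subalgebra $K_t$ of $\K_t$. The family $(F_X)$ satisfies
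{\rm(A4)}.
\item[(d)] The $F_V$ with $V\in\md\FF Q$ form a basis of $\K_{t,Q}$.
\end{itemize}
\end{Cor}

\proof
If $V$ is rigid, no dominant monomial is $<Y_V$, by Lemma~\ref{lemOrder}~(c). So the
product of the $F_X$ over the summands of $V$, in any order, is $F(Y_V)$ times a
power of $t^{1/2}$. Under the hypotheses of (A1), $X\oplus Z$ is rigid by
(\ref{van}). Lemma~\ref{lemN} then gives
\[
F_X*F_Z=t^{(X,Z)/2}F(Y_XY_Z),\qquad F_Z*F_X=t^{-(X,Z)/2}F(Y_XY_Z),
\]
whence (a). By (\ref{van}), any sum of indecomposables of equal height is rigid,
whence (b).

By Lemma~\ref{lemOrder}~(a), there are finitely many $W$ with $Y_W\le Y_V$, and they
lie in $\md\FF Q$ if $V$ does. The three families in (c) are related by unitriangular
matrices over $\Z[t^{\pm1/2}]$. So each is a basis of the ring of elements of $\K_t$
with coefficients in $\C[t^{\pm1/2}]$. This proves (c), and (d) follows from the same
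triangularity.
\cqfd

The specialization of Theorem~\ref{thHall} is
$\K_u:=K_t/(t^{1/2}-u^{1/2})K_t$, as in \cite{HL}.

\subsection{Monomials of fundamental classes}

\begin{Lem}\label{lemFirst}
Every monomial $m\ne Y_X$ of $F_X$ satisfies $m\le Y_XA_{\tau^{-1}X}^{-1}$.
\end{Lem}

\proof
Let $m$ be a maximal counterexample. It is not dominant, so it fails to be
$j$-dominant for some $j$. Now $G_j(Y_X)$ is either $Y_X$ or
$Y_X+Y_XA_{\tau^{-1}X}^{-1}$. So $m$ is a maximal monomial of
$F_X-G_j(Y_X)\in\K_{j,t}$, and must be $j$-dominant. This is a contradiction.
\cqfd

\begin{Lem}\label{lemLast}
The monomial $Y_{X[1]}^{-1}$ occurs in $F_X$ with coefficient $1$.
\end{Lem}

\proof
Grade $\Y_t$ by $\wt Y_{i,p}=\varpi_i$, so that $\wt A_{j,p}=\alpha_j$. Let $f_\mu$
be the component of $F_X$ of weight $\mu$. The weights of $G_j(m)$ run from $\wt m$
down to $s_j(\wt m)$ in steps of $\alpha_j$. In the notation of (F1), its lowest
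component is a power of $t^{1/2}$ times
\[
m^\flat:=m\prod_pA_{j,p+1}^{-n_p}.
\]
The exponent of $Y_{j,p+2}$ in $m^\flat$ is $-n_p\le0$. In particular
$m\mapsto m^\flat$ is injective.

Write $F_X=\sum c_mG_j(m)$, and consider a coset of $\Z\alpha_j$ containing a weight
of $F_X$. Let $\mu$ be the highest weight in this coset of a monomial $m$ with
$c_m\neq0$. Then the extreme weights of $F_X$ in the coset are $\mu$ and $s_j\mu$,
and
\begin{equation}\label{ends}
f_\mu=\sum_{\wt m=\mu}c_m\,m,\qquad
f_{s_j\mu}=\sum_{\wt m=\mu}c_m\,t^{a_m}m^\flat\qquad(a_m\in\tfrac12\Z).
\end{equation}

A weight $\lambda$ of $F_X$ of maximal Euclidean length is extreme in
$\lambda+\Z\alpha_j$ for every $j$. By (\ref{ends}), its whole Weyl group orbit
consists of such weights, so we may take $\lambda$ dominant. Then (\ref{ends}) shows
that the monomials of $f_\lambda$ are $j$-dominant for all $j$. Hence
$f_\lambda=Y_X$, and $\lambda$ is a fundamental weight. Applying (\ref{ends})
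repeatedly, we find that $f_{w_0\lambda}$ is a single monomial times a power of
$t^{1/2}$. This power is $1$ by bar-invariance. As $w_0\lambda$ is the lower extreme
weight for every $j$, the monomial has no positive exponent. Since $-w_0\lambda$ is a
fundamental weight, $f_{w_0\lambda}=Y_Z^{-1}$ for some $Z$.

By Lemma~\ref{lemFirst}, $Y_XY_Z$ is a product of monomials $A_U$ which includes
$A_{\tau^{-1}X}$. Apply Lemma~\ref{lemOrder} with $V=X\oplus Z$ and $W=0$. By (a),
$Z$ is a shift of $X$. By (c), $Z=X[\pm1]$. By (b), $Z$ is higher than $X$. Thus
$Z=X[1]$.
\cqfd

\subsection{Commutation relations}

\begin{Lem}\label{lemComm}
Let $X\prec Z$, and let $m$ be dominant. Let $c$ be the coefficient of $mY_Z^{-1}$ in
$F_X$, and put $d=\cN(m,Y_Z)$. The coefficient of $m$ in $[F_X,F_Z]$ is
\[
c\,\bigl(t^{d/2}-t^{(X,Z)-d/2}\bigr).
\]
It vanishes unless $m<Y_XY_Z$.
\end{Lem}

\proof
Suppose that $m=m_1m_2$, where $m_1$ occurs in $F_X$ and $m_2$ in $F_Z$. If
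$m_2\ne Y_Z$, then by Lemma~\ref{lemFirst}, $Y_XY_Z/m$ is a product of monomials $A_U$
which includes $A_{\tau^{-1}Z}$. This contradicts Lemma~\ref{lemOrder}~(b), because
$\tau^{-1}Z$ is higher than $X$ and $Z$. So $m_2=Y_Z$, and the formula follows.
Finally, $c=0$ unless $m\le Y_XY_Z$, and for $m=Y_XY_Z$ we have $d=(X,Z)$ by
Lemma~\ref{lemN}.
\cqfd

\begin{Prop}\label{propK}
The family $(F_X)$ is admissible in $\K_t$, and its image is admissible in $\K_u$.
\end{Prop}

\proof
By Corollary~\ref{corBases}, only (A2) and (A3) remain to be checked in $\K_t$.

Let $Y_W<Y_XY_{X[1]}$. Apply Lemma~\ref{lemOrder}~(a) to a heart in which $X$ is
simple (\S\ref{sHearts}). It shows that $W$ is a proper summand of $X\oplus X[1]$ of
class zero, so $W=0$. Lemmas~\ref{lemLast} and~\ref{lemComm}, with $m=1$, $c=1$ and
$d=0$, now give $[F_X,F_{X[1]}]=1-t^{-2}$. This is (A2).

Let $i\to j$ be an arrow of the quiver of a heart, and put
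\[
a=F_{S_i[-1]},\qquad x=F_{S_j},\qquad y=F_{S_i},\qquad z=F_{S_{ij}}.
\]
We omit the sign $*$. The only objects of the heart with dimension vector
$\alpha_i+\alpha_j$ are $S_i\oplus S_j$ and $S_{ij}$. So Lemma~\ref{lemOrder}~(a) and
Lemma~\ref{lemComm}, with $d=(S_{ij},S_i)=1$, give
\begin{equation}\label{cc}
xy-t^{-1}yx=c\,\theta z,
\end{equation}
where $c$ is a coefficient of $F_{S_j}$. We must show that $c=1$.

To this end we rotate the triangle. By (A1) and (A2), $ax=t\,xa$ and
$ay=t^{-2}ya+1-t^{-2}$. Hence
\[
a\,(xy-t^{-1}yx)-t^{-1}(xy-t^{-1}yx)\,a=(t-t^{-1})(1-t^{-2})\,x=\theta^2x.
\]
By (\ref{cc}), this reads $c\,(az-t^{-1}za)=\theta x$. On the other hand
$S_i[-1]\prec S_j\prec S_{ij}$ and $(S_i[-1],S_{ij})=-1$. So Lemma~\ref{lemComm}, with
$d=(S_j,S_{ij})=1$, shows that the coefficient of $Y_{S_j}$ in $az-t^{-1}za$ is
$c'\theta$, where $c'$ is a coefficient of $a$. Therefore $cc'=1$ in
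$\Z[t^{\pm1/2}]$. The only bar-invariant units of this ring are $\pm1$, and (F3)
excludes $c=-1$. This proves (A3).

The relations (A1), (A2), (A3) hold in $K_t$, which is free over $\C[t^{\pm1/2}]$ with
basis $(F_V)$. So all four conditions pass to $\K_u$.
\cqfd

Theorem~\ref{thPres} now follows from Proposition~\ref{recog}~(b) with $\cH=\md\FF Q$.

\begin{example}
{\rm
Let $Q$ be $1\to2$, with $\xi_1=2$ and $\xi_2=1$. The objects $S_2$, $S_{12}$, $S_1$,
$S_2[1]$ are $X(1,0)$, $X(2,1)$, $X(1,2)$, $X(2,3)$, and
\[
F_{S_2}=Y_{1,0}+Y_{2,1}Y_{1,2}^{-1}+Y_{2,3}^{-1}
=Y_{S_2}+Y_{S_{12}}Y_{S_1}^{-1}+Y_{S_2[1]}^{-1}.
\]
The second monomial is responsible for $[F_{S_2},F_{S_1}]=\theta F_{S_{12}}$, and the
third for $[F_{S_2},F_{S_2[1]}]=1-t^{-2}$. In any type, these are the only two kinds
of coefficients that we had to determine.
}
\end{example}

\section{The dual canonical basis}\label{sCan}

\subsection{Background}\label{sDual}

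We identify $v^{1/2}$ with $t^{1/2}$, so that the target of $\Phi$ is $\UU^+$. Let
$\cH=\md\FF Q$, and fix an adapted reduced word for $w_0$. For
$\beta=\sum c_i\alpha_i$, put $|\beta|=\sum c_i$ and
$N(\beta)=(\beta,\beta)/2-|\beta|$. For $\ba\in\N^r$, put
$V(\ba)=\bigoplus_kX_k^{\oplus a_k}$ and $\beta(\ba)=\sum_ka_k\beta_k$.

Normalize Lusztig's scalar product on $\UU^+$ by $(e_i,e_i)=1$. The PBW basis of
divided powers $E_1^{(a_1)}\cdots E_r^{(a_r)}$ is orthogonal \cite[\S38.2]{Lu2}, and
its dual basis is
\[
E^*(\ba)=t^{-\sum_ka_k(a_k-1)/2}\,(E_1^*)^{a_1}\cdots(E_r^*)^{a_r},\qquad
E_k^*=(1-t^{-2})^{1-|\beta_k|}E_k.
\]
Let $\sigma$ be the anti-automorphism of $\UU^+$ which fixes the $e_i$ and inverts
$t^{1/2}$. The element $B^*(\ba)$ of $\mathbf{B}^*$ is the unique vector of weight
$\beta(\ba)$ such that
\begin{equation}\label{defB}
B^*(\ba)\in E^*(\ba)+\sum_{\bc\ne\ba}t^{-1}\Z[t^{-1}]\,E^*(\bc),\qquad
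\sigma(B^*(\ba))=t^{N(\beta(\ba))}B^*(\ba).
\end{equation}
This is the dual form of the definition of the canonical basis in \cite{Lu1}, see
\cite{GLS,Ki}.

\subsection{Proof of Theorem~\ref{thCan}}

Let $\Psi\colon\UU^+\to\K_t$ be the homomorphism $e_i\mapsto F_{S_i}$. In weight
$\beta$ it equals $\theta^{|\beta|}\psi_\cH$. Since $N(\beta_k)=1-|\beta_k|$,
Propositions~\ref{recog}~(a) and~\ref{propK} give
$\Psi(E_k^*)=t^{-N(\beta_k)/2}F_{X_k}$. Moreover
\[
N(\beta(\ba))=\sum_ka_kN(\beta_k)+\sum_ka_k(a_k-1)+\sum_{k<l}a_ka_l(\beta_k,\beta_l).
\]
Therefore
\[
\Psi\bigl(t^{N(\beta(\ba))/2}E^*(\ba)\bigr)
=t^{\frac12\sum_{k<l}a_ka_l(\beta_k,\beta_l)}\,F_{X_1}^{*a_1}*\cdots*F_{X_r}^{*a_r}.
\]
By (\ref{list}), the product on the right is $F_{V(\ba)}$. By (\ref{list}) and
Lemma~\ref{lemN}, $\cN(Y_{X_k},Y_{X_l})=-(\beta_k,\beta_l)$ for $k<l$. So
$Y_{V(\ba)}$ has coefficient $1$ in the right-hand side, which is thus
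$M_t(Y_{V(\ba)})$. By Corollary~\ref{corBases}~(d), $\Psi$ maps a basis of $\UU^+$ to a
basis of $\K_{t,Q}$. This proves (a), with $\Phi=\Psi^{-1}$, and shows that
\begin{equation}\label{PhiM}
\Phi\bigl(M_t(Y_{V(\ba)})\bigr)=t^{N(\beta(\ba))/2}E^*(\ba).
\end{equation}

Consider $x=t^{-N(\beta(\ba))/2}\,\Phi(L_t(Y_{V(\ba)}))$. By
Lemma~\ref{lemOrder}~(a), the dominant monomials below $Y_{V(\ba)}$ have the form
$Y_{V(\bc)}$ with $\beta(\bc)=\beta(\ba)$. So by (\ref{defL}) and (\ref{PhiM}), $x$ has
weight $\beta(\ba)$ and satisfies the first condition of (\ref{defB}). The $F_{S_i}$
are bar-invariant, so $\Psi$ intertwines $\sigma$ with the bar involution. Hence $x$
satisfies the second condition as well. We conclude that
\[
\Phi\bigl(L_t(Y_{V(\ba)})\bigr)=t^{N(\beta(\ba))/2}B^*(\ba),
\]
which proves (b).
\cqfd

\begin{remark}
{\rm
In \cite[Theorem 6.1]{HL}, $\Phi$ is constructed by restricting an isomorphism of
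quantum tori. It is the same map as ours, since both send $F_{S_i}$ to $e_i$. The
correspondence between the generators of the two tori can be read off afterwards.
Indeed, the quantum flag minors are the $B^*(\ba)$ for which $\ba$ is the indicator
function of a set $\{l\le k\mid i_l=i_k\}$ \cite[\S6]{Ki}. So they correspond, up to
powers of $t^{1/2}$, to the classes $L_t(Y_{i,p}Y_{i,p+2}\cdots Y_{i,\xi_i})$, whose
truncations are single monomials by \cite{N2}.
}
\end{remark}

\section{Derived Hall algebras}\label{sHall}

\subsection{The algebra $DH(Q)$}

For objects $V,V',W$ of $\cD$, let $\Hom(V,W)_{V'}$ be the set of morphisms $V\to W$
with cone isomorphic to $V'$, and put
$\{V,W\}=\prod_{k>0}|\Hom(V,W[-k])|^{(-1)^k}$. The algebra $DH(Q)$ has unit $z_0$ and
product
\[
z_Vz_{V'}=u^{\langle V',V\rangle}\sum_Wg_{V,V'}^W\,z_W,\qquad
g_{V,V'}^W=\frac{|\Hom(V,W)_{V'}|}{|\Aut V|}\,\frac{\{V,W\}}{\{V,V\}}.
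\]
The $g_{V,V'}^W$ are To\"en's structure constants \cite{T,XX}, and the twist is that of
\cite{HL}. (There the algebra is described through the presentation derived from this
formula in \cite[\S7]{T}.) The number $g_{V,V'}^W$ is nonzero exactly when there is a
triangle $V\to W\to V'\to V[1]$. For $X$ indecomposable, $\{X,X\}=1$ and
$|\Aut X|=u^2-1$.

\begin{Prop}\label{propH}
Let $\kappa=u^{1/2}(u-u^{-1})$. The family $(\kappa z_X)$ is admissible in $DH(Q)$, for
$t^{1/2}=u^{1/2}$.
\end{Prop}

\proof
If $\Hom(V',V[1])=0$, then $z_Vz_{V'}$ is a nonzero multiple of $z_{V\oplus V'}$. So by
(\ref{van}), the product of the $z_X$ over the summands of $V$, by decreasing height, is
a nonzero multiple of $z_V$. This gives (A4).

Let $X\ne Z$. A morphism $(f,g)\colon X\to X\oplus Z$ has cone $Z$ if $f\neq0$, and has
$X$ as a summand of its cone if $f=0$. Thus
\[
g_{X,Z}^{X\oplus Z}=|\Hom(X,Z)|\,\{X,Z\}.
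\]
Suppose that $Z\not\preceq X$. By (\ref{van}), this formula gives
$g_{X,Z}^{X\oplus Z}=u^{2\langle X,Z\rangle}$ and $g_{Z,X}^{X\oplus Z}=1$. Also
$\Hom(X,Z[1])=0$, so $z_Zz_X=u^{\langle X,Z\rangle}z_{X\oplus Z}$. The split terms
therefore cancel in the commutator:
\[
[z_X,z_Z]=u^{\langle Z,X\rangle}\sum_{W\ne X\oplus Z}g_{X,Z}^W\,z_W.
\]
If $\Hom(Z,X[1])=0$ the sum vanishes, which is (A1). If $Z=X[1]$, the only term is
$W=0$, with $g_{X,Z}^W=1/(u^2-1)$. If $X=S_j$ and $Z=S_i$ for an arrow $i\to j$, the
only term is $W=S_{ij}$, with $g_{X,Z}^W=1$. In both cases $\langle Z,X\rangle=-1$. So
(A2) and (A3) reduce to the identities
\[
\frac{\kappa^2u^{-1}}{u^2-1}=1-u^{-2},\qquad \kappa u^{-1}=\theta,
\]
which hold by the choice of $\kappa$.
\cqfd

\subsection{Proof of Theorem~\ref{thHall}}

By Propositions~\ref{propK} and~\ref{propH}, the algebras $\K_u$ and $DH(Q)$ both carry
admissible families. Proposition~\ref{recog}~(c) provides an isomorphism
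$\iota\colon\K_u\to DH(Q)$ with $\iota(F_X)=\kappa z_X$ for all $X$. By
Corollary~\ref{corBases}~(b), $F_X$ is the fundamental class $L_t(Y_X)$, and the
standard class $M_t(Y_V)$ is a nonzero multiple of $F_V$. We have just seen that the
corresponding ordered product of the $z_X$ is a nonzero multiple of $z_V$.
\cqfd

\end{document}
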